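\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\edges}{edges}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}

\title[Dilating a facet]{Dilating a facet: a short proof of the
  smoothed complexity bound for the simplex method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Vershynin proved that a two-phase shadow-vertex simplex method solves a
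  Gaussian perturbation of any linear program with $n$ constraints and $d$
  variables in $O(\log^7 n\,(d^9+d^3\s^{-4}))$ expected pivot steps, where
  $\s$ is the size of the perturbation. We give a short, self-contained proof
  with the stronger bound $O(d^3\s^{-1}\sqrt{\log n}+d^{7/2}\log n)$.

  The difficulty in all such results is to count the edges of a planar
  section of a random polytope. We do this with one affine map, which
  slightly dilates a facet from a point beneath its centroid. The map changes
  probabilities by at most a constant factor in the direction we need, and it
  produces a facet of a kind that no polytope has many of. No conditional
  distributions or integral geometry are involved. The algorithm is simple as
  well: it is deterministic, and it uses neither artificial constraints nor
  an interpolating program.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
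\tableofcontents

\section{Introduction}

Smoothed analysis was invented by Spielman and Teng \cite{ST} to account for
the good behavior of the simplex method, whose common variants need
exponentially many steps on specially built inputs. It asks for the expected
number of steps once a little noise has been added to the worst input.

The input is a linear program
\begin{equation*} \tag{LP}
\begin{aligned}
  &\text{maximize } \ip{z}{x} \\
  &\text{subject to } Ax \le b,
\end{aligned}
\end{equation*}
with an $n\times d$ matrix $A$ and, as usual, a fixed objective $z\ne0$. Let
$a_1,\dots,a_n$ be the rows of $A$. The program is {\em smoothed} if the
vectors $(a_i,b_i)\in\R^{d+1}$ are obtained from arbitrary centers
$(\bar a_i,\bar b_i)$ by adding to each coordinate an independent centered
normal variable of standard deviation $\s\max_i\|(\bar a_i,\bar b_i)\|>0$. To
{\em solve} (LP) is to find an optimal point, or else to report correctly that
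the program is infeasible or that it is unbounded.

For the shadow-vertex pivot rule of Gass and Saaty \cite{GS}, Spielman and Teng
bounded the expected number of pivots by a polynomial in $n$, $d$ and
$\s^{-1}$; see also \cite{DS}. Vershynin made the dependence on $n$
polylogarithmic.

\begin{theorem}[{\cite[Theorems 1.2 and 6.1]{V}}] \label{vershynin}
  Let $n>d>3$. There is a two-phase shadow-vertex simplex method whose
  expected number of pivot steps on every smoothed program is
  $$
  O\big(\log^2 n\cdot\log\log n\cdot
     (d^3\s^{-4}+d^5\log^2 n+d^9\log^4 d)\big),
  $$
  and in particular $O(\log^7 n\,(d^9+d^3\s^{-4}))$.
\end{theorem}

The simplest earlier proof known to us is that of Dadush and Huiberts
\cite{DH} (see also their exposition \cite{DH2}), who reached
$O(d^2\s^{-2}\sqrt{\log n}+d^3\log^{3/2}n)$. They replace the Gaussian law by a
log-Lipschitz one, apply Blaschke's change of variables, and prove two
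conditional estimates that bound the expected length of an edge of a random
polygon from below. A further argument interpolates between (LP) and a program
with right hand side $(1,\dots,1)$. More elaborate analyses lowered the
dependence on the noise to $\s^{-3/2}$ (Huiberts, Lee and Zhang \cite{HLZ})
and, for a method with a random auxiliary objective, to the essentially optimal
$\s^{-1/2}$ (Bach and Huiberts \cite{BH}).

The purpose of this paper is to give a proof that needs none of those steps.

\begin{theorem}[Main] \label{main}
  Let $n>d\ge2$. There is a deterministic two-phase shadow-vertex simplex
  method that solves every smoothed program almost surely, with expected
  number of pivot steps
  $$
  O\big(d^3\s^{-1}\sqrt{\log n}+d^{7/2}\log n\big).
  $$
\end{theorem}

Since $\s^{-1}\le1+\s^{-4}$, this contains Theorem~\ref{vershynin} for every
$\s>0$. From outside we use only elementary facts about polytopes and linear
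programming duality. The whole probabilistic argument is in
Section~\ref{s:section}, which can be read on its own.

\section{Outline of the approach}

\subsection{Duality: the program as a polygon}

Cut the convex hull of the points $(a_i,b_i)$ by the plane spanned by $(z,0)$
and $(0,1)$. The resulting polygon tells whether (LP) is feasible and whether
it is bounded, and the optimal basis sits at one of its vertices. Phase-II
walks around this polygon. Up to a reflection and three auxiliary points, it is
the polygon that governs phase-II in \cite{V}.

\subsection{Phase-I: one equation at a time}

The plane is given by $d-1$ linear equations. We impose them one by one, and
each time a walk around one polygon supplies the starting point for the next.
This is the dimension-by-dimension idea of Borgwardt \cite{B}, which was
brought into smoothed analysis by Schnalzger \cite{Sch} and by Dadush and
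Huiberts \cite{DH}. Those works use it to solve a program with right hand side
$(1,\dots,1)$, from which one must still interpolate to (LP). We apply it to
the normalized dual of (LP) itself. Then no interpolation is needed, and every
polytope that occurs is bounded.

\subsection{Dilation: counting the edges of a section}

Each of the $d$ polygons is a section of a Gaussian polytope by a fixed plane.
So everything rests on the following estimate.

\begin{theorem}[Planar sections] \label{section}
  Let $n\ge d\ge2$, and let $a_1,\dots,a_n$ be independent Gaussian vectors in
  $\R^d$ with standard deviation $\s$, centered in the unit ball. For
  $P=\conv(a_1,\dots,a_n)$ and any fixed two-dimensional subspace $E$,
  $$
  \E\,|\edges(P\cap E)|\le C\big(d^2\s^{-1}\sqrt{\log n}+d^{5/2}\log n\big).
  $$
\end{theorem}

This strengthens \cite[Theorem 6.2]{V}, so it can also be substituted into the
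analysis of the solver proposed there. For a fixed plane, the best earlier
dependence on $\s$ that we know of is $\s^{-3/2}$, from \cite{HLZ}.

Say informally that a facet of $P$ has {\em margin} $\e$ if $E$ meets it at a
point whose barycentric coordinates are at least of order $\e/d$, and all other
points $a_j$ lie at least $\e$ beneath it. The proof has three steps.
\begin{enumerate}
  \item A bounded configuration has only $O(\sqrt d/\e)$ facets of margin $\e$.
  \item Any facet that meets $E$ acquires margin $\e$ when it is dilated by the
    factor $1+\e$ from a point beneath its centroid.
  \item This dilation is a fixed affine map that expands volume and moves only
    $d$ of the $n$ points. For $\e$ of order $\s/(d^{3/2}\sqrt{\log n})$, it
    lowers the Gaussian density by at most a constant factor.
\end{enumerate}
Hence a given $d$-set is at most a constant times more likely to produce an
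edge than to have margin $\e$. Summing over all $d$-sets gives the theorem.

Step (1) is a compact form of the counting principle of \cite{HLZ}, which plays
edge lengths against exterior angles and refines the perimeter argument of
Kelner and Spielman \cite{KS} and of \cite{DH}. Separating bases by the product
of a multiplier and a slack is likewise an idea of \cite{HLZ,BBHK,BH}. In those
papers the two factors are bounded by separate probabilistic arguments, and in
\cite{BBHK,BH} the multipliers are controlled by a random objective. The
comparison of Gaussian densities at nearby points goes back to \cite{ST}, and
the four directions we use below play a role like that of the three viewpoints
of \cite{V}. The new ingredient is the dilation, which yields both factors at
once.

\section{Preliminaries}

\subsection{Notation} \label{s:notation}

We write $\|\cdot\|$ for the Euclidean norm, $e_1,e_2,\dots$ for the coordinate
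vectors, and $C$ for absolute constants. A Gaussian vector with standard
deviation $\s$ has covariance $\s^2\,\mathrm{Id}$. Polygons may be degenerate:
a segment has one edge, and a point or the empty set has none.

After scaling the data and rotating the variables, we may assume that
$\max_i\|(\bar a_i,\bar b_i)\|=1$ and $z=e_d$. Put $c_i=(a_i,b_i)$, and let
$c_i^{(m)}\in\R^m$ consist of the first $m$ coordinates of $c_i$. A nonzero
polynomial vanishes only on a null set. So we may assume {\em general
position}: for each $m\le d+1$, any $m$ of the vectors $c_i^{(m)}$ are linearly
independent, and any $m+1$ or fewer are affinely independent.

For $\lambda\in\R^n$ let $f_j(\lambda)$ be the $j$-th coordinate of
$\sum_i\lambda_ic_i$. For $k=0,\dots,d-1$ define the polytope
$$
\Lambda_k=\Big\{\lambda\in\R^n:\ \lambda\ge0,\ \sum_i\lambda_i=1,\
  f_1(\lambda)=\dots=f_k(\lambda)=0\Big\}
$$
and its {\em shadow} $Q_k=\pi_k(\Lambda_k)\subset\R^2$, where
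$\pi_k=(f_{k+1},f_{k+2})$. Identifying $\R^2$ with the plane
$E_k=\Span(e_{k+1},e_{k+2})\subset\R^{k+2}$, we have
\begin{equation} \label{shadow is section}
  Q_k=P_k\cap E_k,\qquad\text{where }
  P_k=\conv\big(c_1^{(k+2)},\dots,c_n^{(k+2)}\big).
\end{equation}

\subsection{The shadow-vertex walk} \label{s:walk}

General position rules out degenerate pivots and ties.

\begin{lemma}[Nondegeneracy] \label{nondegeneracy}
  Suppose that $\Lambda_k\ne\emptyset$.

  (i) Each vertex of $\Lambda_k$ has exactly $k+1$ positive coordinates. Their
  indices form its basis.

  (ii) For $(\alpha,\beta)\ne(0,0)$, the minimizers of
  $\alpha f_{k+1}+\beta f_{k+2}$ on $\Lambda_k$ form a vertex or an edge, on
  which $\pi_k$ is injective.
\end{lemma}

\begin{proof} See Appendix~\ref{a:routine}. \end{proof}

Suppose we are given the vertex of $\Lambda_k$ that minimizes $f_{k+1}$. The
shadow-vertex rule increases $\theta$ from $0$ and pivots whenever this is
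needed to keep the current vertex a minimizer of
$f_{k+1}\cos\theta+f_{k+2}\sin\theta$. We run it until $\theta=2\pi$, and call
the resulting closed path, edges included, the {\em tour} of $\Lambda_k$.
By Lemma~\ref{nondegeneracy}, the image of the tour goes once around $Q_k$, and
each pivot traverses a whole edge of $Q_k$. Therefore:
\begin{enumerate}
  \item[(T1)] each boundary point of $Q_k$ in $\R^2$ has a unique preimage in
    $\Lambda_k$, and this preimage lies on the tour;
  \item[(T2)] the tour makes at most $2\,|\edges(Q_k)|$ pivot steps.
\end{enumerate}
The factor $2$ is needed only if $Q_k$ is a segment. In terms of
\eqref{shadow is section}, the tour passes from facet to facet of $P_k$ along
the plane $E_k$, which is the polar description of the method used in
\cite{ST,V}.

\section{Solving the program: a chain of polygons}

Denote the points of the last polygon $Q=Q_{d-1}$ by $(s,t)$. Since $z=e_d$,
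\begin{equation} \label{Q}
  Q=\Big\{(s,t):\ A^{\mathsf T}\lambda=sz,\ \ip{b}{\lambda}=t
   \text{ for some }\lambda\ge0\text{ with }\sum_i\lambda_i=1\Big\}.
\end{equation}

\begin{proposition}[Reading off the answer] \label{answer} \hfill

  (i) (LP) is infeasible if and only if the boundary of $Q$ contains a point
  $(0,t)$ with $t<0$.

  (ii) A feasible (LP) is unbounded if and only if $Q$ has no vertex with $s>0$.

  (iii) Let (LP) be feasible and bounded. Take a vertex of $Q$ that minimizes
  $t/s$ among the vertices with $s>0$, and let $I$ be the support of its
  preimage in $\Lambda_{d-1}$. Then the equations $\ip{a_i}{x}=b_i$, $i\in I$,
  have a unique solution, and it is optimal for (LP).
\end{proposition}

\begin{proof} See Appendix~\ref{a:routine}. \end{proof}

\medskip
\noindent\textsc{Two-Phase Solver}

\nopagebreak\smallskip
\noindent\fbox{\parbox{0.96\textwidth}{
  {\bf Phase-I.} Start at the vertex $e_i$ of the simplex $\Lambda_0$ for which
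  $f_1(e_i)$ is least. For $k=0,\dots,d-2$, make the tour of $\Lambda_k$.
  If $f_{k+1}$ vanishes nowhere on it, report ``unbounded'' and stop.
  Otherwise, among the points of the tour with $f_{k+1}=0$, take the one with
  least $f_{k+2}$ as the starting vertex in $\Lambda_{k+1}$.

  \smallskip
  {\bf Phase-II.} Make the tour of $\Lambda_{d-1}$, and return the answer given
  by Proposition~\ref{answer}.
}}
\medskip

To see that the solver is correct, note that
$\pi_k(\Lambda_{k+1})$ is the intersection of $Q_k$ with the vertical axis. If
this intersection is nonempty, its lowest point is on the boundary of $Q_k$.
By (T1), the preimage of that point lies on the tour and is the only minimizer
of $f_{k+2}$ on $\Lambda_{k+1}$. It is thus a vertex of $\Lambda_{k+1}$, and it
is the one that the next tour requires. If the intersection is empty, the
solver stops. In this case $\Lambda_{k+1}$, and hence $Q$, is empty, so (LP) is
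feasible and unbounded by Proposition~\ref{answer}. Finally, the tour in
phase-II traces the whole boundary of $Q$, which is all that
Proposition~\ref{answer} refers to.

\section{From planar sections to the number of pivots}

\begin{proof}[Proof of Theorem~\ref{main}]
The polygons $Q_k$ are defined whether or not the solver reaches them, and by
(T2) it makes at most $2\sum_{k=0}^{d-1}|\edges(Q_k)|$ pivot steps. In
\eqref{shadow is section} the plane $E_k$ is fixed, and the points
$c_i^{(k+2)}$ are independent Gaussian vectors with standard deviation $\s$,
centered in the unit ball. Since $2\le k+2\le d+1\le n$,
Theorem~\ref{section} applies to each $Q_k$. The expected number of pivot steps
is therefore at most
\[
2d\cdot C\big((d+1)^2\s^{-1}\sqrt{\log n}+(d+1)^{5/2}\log n\big). \qedhere
\]
\end{proof}

\section{Dilation and the size of a planar section} \label{s:section}

We now prove Theorem~\ref{section}, and we use its notation. A {\em
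configuration} is a point $a=(a_1,\dots,a_n)\in(\R^d)^n$. The letters $I,J$
denote $d$-element subsets of $\{1,\dots,n\}$. Until
Section~\ref{s:conclusion}, we fix an orthonormal basis $(v,w)$ of $E$ and
think of $v$ as pointing up.

\subsection{Few facets have a margin}

\begin{definition}[Margin] \label{margin}
  Let $\e\ge0$. The set $I$ has {\em margin $\e$} in the configuration $a$ if
  there are a vector $h\in\R^d$ and a point $p=\sum_{i\in I}\lambda_ia_i\in E$,
  where $\sum_{i\in I}\lambda_i=1$, such that
  \begin{enumerate}
    \item[(a)] $\ip{h}{v}=1$, \ $|\ip{h}{w}|\le1$ \ and \ $|\ip{p}{w}|\le2$;
    \item[(b)] $\ip{h}{p-a_i}=0$ \ and \ $\lambda_i\ge\e/(2d)$ \ for all $i\in I$;
    \item[(c)] $\ip{h}{p-a_j}\ge\e$ \ for all $j\notin I$.
  \end{enumerate}
  The set of all such configurations is denoted by $\MM_I(\e)$.
\end{definition}

Here $h$ is an outer normal of the facet, and (a) says that the corresponding
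edge faces upward and is not far away. The set $\MM_I(\e)$ is a projection of a
closed set, so it is Borel.

\begin{lemma}[Packing] \label{packing}
  Let $\e>0$. In any configuration, at most $1+3\sqrt d/\e$ sets have
  margin $\e$.
\end{lemma}

\begin{proof}
For each such set $I$ choose $h_I,p_I,\lambda^I$ as in the definition. Let
$I\ne J$ be two of these sets. Then
$$
\ip{h_I}{p_I-p_J}=\sum_{j\in J}\lambda^J_j\,\ip{h_I}{p_I-a_j}\ge\frac{\e^2}{2d},
$$
because every term is nonnegative and a term with $j\in J\setminus I$ is at
least $\e^2/(2d)$. Add the same inequality with $I$ and $J$ exchanged. Since
$p_I-p_J\in E$ and $h_I-h_J\perp v$, we get
$$
\ip{h_I-h_J}{w}\,\ip{p_I-p_J}{w}=\ip{h_I-h_J}{p_I-p_J}\ge\frac{\e^2}{d}.
$$
By the inequality $(x+y)^2\ge4xy$, the numbers $\ip{h_I+p_I}{w}$ differ
pairwise by at least $2\e/\sqrt d$. By (a), they all lie in $[-3,3]$.
\end{proof}

Adding the slope to the position, as in the last step, is Minty's device for
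monotone maps \cite{M}.

\subsection{Dilation creates a margin}

For $0<\e\le1$ define the map $T_I:a\mapsto a'$ on configurations by
\begin{equation} \label{T}
  a_i'=a_i+\e\,(a_i-g+v)\quad(i\in I),\qquad a_j'=a_j\quad(j\notin I),
\end{equation}
where $g=\frac1d\sum_{i\in I}a_i$. Thus the simplex $\conv(a_i)_{i\in I}$ is
dilated by the factor $1+\e$ from the point $g-v$.

\begin{lemma}[Dilation] \label{dilation}
  $T_I$ maps $\MM_I(0)$ into $\MM_I(\e)$.
\end{lemma}

\begin{proof}
Let $h,p,\lambda$ witness that $a\in\MM_I(0)$. Keep $h$, and set
$$
p'=p+\e v\in E,\qquad \lambda_i'=\frac{\lambda_i+\e/d}{1+\e}\ge\frac{\e}{2d}.
$$
The numbers $\lambda_i'$, $i\in I$, sum to $1$, and
$$
\sum_{i\in I}\lambda_i'a_i'
=(1+\e)\sum_{i\in I}\lambda_i'a_i-\e g+\e v=(p+\e g)-\e g+\e v=p'.
$$
Condition (a) persists, as $\ip{p'}{w}=\ip{p}{w}$. For $i\in I$ we have
$\ip{h}{a_i}=\ip{h}{g}=\ip{h}{p}$, so
$\ip{h}{a_i'}=\ip{h}{p}+\e=\ip{h}{p'}$. This gives (b). For $j\notin I$ we have
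$\ip{h}{p'-a_j'}=\ip{h}{p-a_j}+\e\ge\e$, which is (c).
\end{proof}

\subsection{Dilation is cheap}

Let $\bar a_i$ be the center of $a_i$, and put $r=3\s\sqrt{d\log n}$. We may
assume that $r\le1$. Indeed, if $r>1$ we divide all points by $r$. This keeps
the centers in the unit ball, does not change the number of edges, and replaces
$\s^{-1}$ by $3\sqrt{d\log n}$. So it suffices to prove that
\begin{equation} \label{goal}
  \E\,|\edges(P\cap E)|\le Cd^2\s^{-1}\sqrt{\log n}\qquad\text{when }r\le1.
\end{equation}
Set
$$
\EE=\{a:\ \|a_i-\bar a_i\|\le r\text{ for all }i\},\qquad
\e=\frac{\s^2}{10\,d\,r}=\frac{\s}{30\,d^{3/2}\sqrt{\log n}}.
$$
Since $\s\le r\le 1$, we have $\e\le r/20<1$. On $\EE$, all $\|a_i\|\le2$.
Markov's inequality and the identity
$\E\exp\big(\|a_i-\bar a_i\|^2/(4\s^2)\big)=2^{d/2}$ give
\begin{equation} \label{tail}
  \P(\EE^c)\le n\cdot2^{d/2}\,n^{-9d/4}\le n^{1-7d/4}\le n^{-d}.
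\end{equation}

\begin{lemma}[Comparison] \label{comparison}
  For every $I$, we have $\P(\MM_I(0)\cap\EE)\le e\cdot\P(\MM_I(\e))$.
\end{lemma}

\begin{proof}
The density $\varphi(a)$ of the configuration is proportional to
$\exp\big(-\sum_i\|a_i-\bar a_i\|^2/(2\s^2)\big)$. If $a\in\EE$, then $T_I$
moves each of the $d$ points $a_i$, $i\in I$, by at most $5\e$. So
$\|a_i-\bar a_i\|^2$ increases by at most $10\e r+25\e^2\le20\e r=2\s^2/d$,
and hence $\varphi(T_Ia)\ge e^{-1}\varphi(a)$.

The map $T_I$ is affine with linear part $\mathrm{Id}+\e\Pi$, where $\Pi$ is
the projection that replaces $a_i$ by $a_i-g$ for $i\in I$ and by $0$ for
$i\notin I$. Thus $T_I$ is a bijection with Jacobian at least $1$. With
$S=\MM_I(0)\cap\EE$, Lemma~\ref{dilation} yields
\[
\P(\MM_I(\e))\ge\int_{T_I(S)}\varphi(a)\,da
\ge\int_S\varphi(T_Ia)\,da\ge e^{-1}\,\P(S). \qedhere
\]
\end{proof}

Summing over $I$ and applying Lemma~\ref{packing}, we obtain
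\begin{equation} \label{one direction}
  \sum_I\P(\MM_I(0)\cap\EE)
  \le e\cdot\E\,|\{I:\ a\in\MM_I(\e)\}|
  \le e\,\big(1+3\sqrt d/\e\big).
\end{equation}

\subsection{Proof of Theorem~\ref{section}} \label{s:conclusion}

If $n=d$, then $P$ almost surely lies in a hyperplane that misses the origin,
so $P\cap E$ has at most one edge. Let $n>d$. Almost surely $P$ is
full-dimensional, each facet contains exactly $d$ of the points $a_i$, and no
facet hyperplane passes through the origin.

The midpoint $p$ of an edge of $P\cap E$ is not interior to $P$, so it belongs
to a facet $\conv(a_i)_{i\in I}$. The hyperplane of this facet supports $P$ at
$p$, and therefore contains the whole edge. It misses the origin, so it meets
$E$ in a line. Hence distinct edges receive distinct sets $I$, and the outer
normal $h$ of the facet is not orthogonal to $E$.

Fix an orthonormal basis $u_1,u_2$ of $E$, and consider the four choices
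$$
(v,w)=(\pm u_1,u_2),\quad(\pm u_2,u_1).
$$
Take the one that maximizes $\ip{h}{v}$, and scale $h$ by a positive factor so
that $\ip{h}{v}=1$. Then $|\ip{h}{w}|\le1$. If $\EE$ holds, then also
$\|p\|\le2$, so $I$ has margin $0$ for this choice of $(v,w)$. The edges on
$\EE$ are thus counted by four applications of \eqref{one direction}. Outside
$\EE$ there are at most $\binom nd\le n^d$ edges, and we use \eqref{tail}.
Altogether,
$$
\E\,|\edges(P\cap E)|\le1+4e\,\big(1+3\sqrt d/\e\big)
=1+4e\,\big(1+90\,d^2\s^{-1}\sqrt{\log n}\big).
$$
Since $\s\le1$, this gives \eqref{goal} and proves the theorem. \qed

\appendix

\section{Two facts from linear programming} \label{a:routine}

Both proofs are applications of duality, as found for instance in
\cite[Chapter 7]{S}.

\subsection{Proof of Lemma~\ref{nondegeneracy}}

(i) Besides $\lambda\ge0$, the polytope $\Lambda_k$ is defined by $k+1$
equations, so a vertex has at most $k+1$ positive coordinates. Any
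$\lambda\in\Lambda_k$ is a nontrivial linear dependence among the vectors
$c_i^{(k)}$, so by general position it has at least $k+1$. (For $k=0$ this just
says that $\lambda\ne0$.)

(ii) Let $\mu$ be the minimum and $F$ the face where it is attained. By strong
duality and complementary slackness, there is $y\in\R^k$ such that
$$
\ip{(y,\alpha,\beta)}{c_i^{(k+2)}}\ge\mu\qquad\text{for all }i,
$$
and every $\lambda\in F$ is supported on the set $I$ of indices where equality
holds. The points $c_i^{(k+2)}$, $i\in I$, lie in an affine hyperplane of
$\R^{k+2}$. By general position there are at most $k+2$ of them, and they are
affinely independent. So $\lambda\in F$ is determined by
$\sum_i\lambda_ic_i^{(k+2)}=(0,\dots,0,\pi_k(\lambda))$. Thus $\pi_k$ is
injective on $F$. As $\pi_k(F)$ lies on a line, $\dim F\le1$. \qed

\subsection{Proof of Proposition~\ref{answer}}

(i) By Farkas' lemma, (LP) is infeasible if and only if some $y\ge0$ satisfies
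$A^{\mathsf T}y=0$ and $\ip{b}{y}<0$. Normalizing $y$, we see from \eqref{Q}
that this happens exactly when $Q$ contains a point $(0,t)$ with $t<0$. The
lowest such point is on the boundary of $Q$.

(ii) A feasible (LP) is bounded if and only if some $y\ge0$ satisfies
$A^{\mathsf T}y=z$. Such a $y$ is nonzero because $z\ne0$. So it exists exactly
when $Q$ has a point, or equivalently a vertex, with $s>0$.

(iii) Let $x^*$ be an optimal point and $\mu=\ip{z}{x^*}$. If
$\lambda\in\Lambda_{d-1}$ has image $(s,t)\in Q$, then
\begin{equation} \label{gap}
  t-\mu s=\ip{\lambda}{b-Ax^*}\ge0.
\end{equation}
By strong duality, a normalized optimal dual solution gives a point of $Q$ with
$s>0$ and $t=\mu s$. So the face of $Q$ on which $t=\mu s$ has a vertex with
$s>0$. It follows that the vertex chosen in (iii) satisfies $t=\mu s$, and
\eqref{gap} then forces $\ip{a_i}{x^*}=b_i$ for all $i\in I$. By (T1), the
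preimage of the chosen vertex is a one-point face of $\Lambda_{d-1}$. Hence
$|I|=d$ by Lemma~\ref{nondegeneracy}(i). The vectors $a_i$, $i\in I$, are
linearly independent, so these equations determine $x^*$. \qed

\end{document}
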